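\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Universal steady-state computation in quantum neural networks driven by information reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Universal steady-state computation}
\institute{}

\abstract{
We determine which functions can be computed by the steady state of a network of identical qubits with flip-flop couplings, when the data are the states of colliding reservoir units and the result is the polarization of one output qubit. The star-shaped network of this kind is known to return a weighted mixture of its inputs. We prove that larger networks of the same components approximate a continuous function of incoherent inputs if and only if it is odd and reproduces equal inputs. We also give the necessary and sufficient conditions for arbitrary qubit inputs. They consist of these two, rotational invariance, and a null response when all inputs are unpolarized. A single fixed coherent reservoir removes every restriction. Each network constructed has a unique, globally attracting steady state. With two fixed reservoirs, the parity of $N$ bits is computed to any accuracy by at most $28N$ qubits.
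}
\maketitle

\section{Introduction}

The power of artificial neural networks rests on the difference between a unit and a network. One perceptron decides only linearly separable problems~\cite{minsky}, whereas a network with hidden units approximates every continuous function~\cite{cybenko}. A quantum neural network (QNN) has to combine such nonlinearity with a stable output, and dissipative dynamics has been suggested as a way to obtain both~\cite{schuld,verstraete}.

T\"urkpen\c{c}e, Ak{\i}nc{\i} and \c{S}eker~\cite{source} proposed a QNN unit in which input qubits collide with information reservoirs and exchange excitations with an output qubit. Their simulations, for up to three inputs, showed that the output settles to a mixture of the reservoir states. They left the activation function open. Later studies coupled a probe directly to the reservoirs, derived the weighted mean analytically~\cite{classifier,korkmaz}, and obtained a sigmoidal response by enlarging the spin of the probe~\cite{neuron}. A dissipative central-spin classifier was studied in Ref.~\cite{wang}.

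Universality has been reached in other dissipative models, with additional resources. Four-local Lindbladians evaluate arbitrary Boolean functions~\cite{marshall}. Quantum reservoir computers approximate fading-memory maps with the help of a classical readout layer~\cite{chen,sannia}. Thermodynamic neurons realize linearly separable functions through many-body interactions, and are connected into networks through heat baths of finite size~\cite{thermoneuron}. The result closest to ours is the universal approximation theorem for thermodynamic networks~\cite{thermonet}. There the nodes are mesoscopic reservoirs, the inputs are classical potentials, and the edges are assumed to have negative differential conductance.

We show that none of these resources is needed. We keep the components of Ref.~\cite{source}, namely identical qubits, constant two-body flip-flop couplings and collisions, and let only the size and the graph of the network vary. For this model we find the exact set of continuous functions that can be approximated, first for incoherent reservoirs (Theorem~\ref{th:main}) and then for arbitrary reservoir states (Theorem~\ref{th:coherent}). To our knowledge neither universality nor such a characterization was known for these networks.

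Our basic tool, the adiabatic elimination of damped ancillas, is standard~\cite{verstraete,kessler,zanardi}. Existing simulation theorems do not give the result, because they either assume arbitrary system--ancilla interactions~\cite{zanardi} or concern only the low-energy states of a Hamiltonian~\cite{cubitt}. We also use two known physical ideas: the exchange mediated by a pair of spins depends on their state~\cite{marchukov}, and a transition in a thermal machine can be colder or hotter than all the baths~\cite{brunner}.

\section{Model and system dynamics}\label{sec:model}

A network consists of finitely many qubits with Hamiltonian
\begin{equation}
H=\frac{\omega}{2}\sum_j\sigma_j^z+\sum_{j<k}J_{jk}T_{jk},\qquad
T_{jk}=\sigma_j^+\sigma_k^-+\sigma_j^-\sigma_k^+ ,
\end{equation}
where the $J_{jk}$ are real constants of either sign. We work in the frame rotating at $\omega$ and drop the first term. There are $N$ reservoirs. Reservoir $i$ supplies independent qubit units in the state $\xi_i$, with
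\begin{equation}
x_i=\Tr\xi_i\sigma^z,\qquad \mu_i=\Tr\xi_i\sigma^- .
\end{equation}
An input node collides with fresh units through the unitary $e^{-i\theta T}$~\cite{source,scarani}. Several input nodes may draw units from the same reservoir. The hidden nodes and the output node touch no reservoir. No parameter of the network depends on the data.

Until Sect.~\ref{sec:coherent} the reservoirs are incoherent ($\mu_i=0$), so the data are $x\in[-1,1]^N$, and each input node has one reservoir. Write $\cD[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and
\begin{equation}
\cD^u[A]=\frac{1+u}{2}\,\cD[A^\dagger]+\frac{1-u}{2}\,\cD[A].
\end{equation}
We abbreviate $\cD^u[\sigma_j^-]$ to $\cD_j^u$, or to $\cD^u$ when the qubit is clear. A collision with $\cos\theta=e^{-\gamma\tau/2}$ acts on the node exactly as $\exp(\gamma\tau\cD^{x_i})$. One step of the collision model, free evolution for a time $\tau$ followed by collisions, is therefore $\Phi_\tau=1+\tau\cL+O(\tau^2)$, with
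\begin{equation}\label{eq:L}
\cL=-i[H,\cdot\,]+\sum_{j\ \text{input}}\gamma_j\cD_j^{x_{i(j)}} .
\end{equation}
We call the terms of this sum \emph{contacts}.

By a \emph{generator} we mean a linear map on operators that has traceless values and depends continuously on the data. It is \emph{regular} if it is invertible on traceless operators for all data. A regular generator annihilates exactly one operator of unit trace, its steady state
\begin{equation}
\rho=\rho_0-\cL^{-1}\cL\rho_0,
\end{equation}
where $\rho_0$ is maximally mixed. The set of data is compact. Hence regularity survives uniformly small perturbations, and these change the steady state uniformly little. We refer to this as \emph{continuity}.

A Lindblad generator is regular exactly when it has a unique stationary state, and this state then attracts all initial states~\cite{schirmer}. The \emph{response} of a regular network is $\Tr\rho\,\sigma^z_{\rm out}$, regarded as a function of the data. A function is \emph{attainable} if it is a uniform limit of responses.

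It suffices to construct networks for Eq.~(\ref{eq:L}). Indeed, if $\cL$ is regular, its eigenvalues on traceless operators lie in a compact subset of the open left half-plane. Since $(\Phi_\tau-1)/\tau\to\cL$ uniformly, for small $\tau$ the corresponding eigenvalues of $\Phi_\tau$ lie inside the unit circle. By continuity its fixed state tends uniformly to $\rho$.

\section{Results}

Our main result for incoherent reservoirs is the following.

\begin{theorem}\label{th:main}
A continuous function $f:[-1,1]^N\to[-1,1]$ is attainable if and only if
\begin{equation}\label{eq:cond}
f(-x)=-f(x)\quad\text{and}\quad f(t,\dots,t)=t
\end{equation}
for all $x\in[-1,1]^N$ and $t\in[-1,1]$. This holds both for Eq.~(\ref{eq:L}) and for the stepwise collision model.
\end{theorem}

For example, with reservoirs $\ket\uparrow,\ket\uparrow,\ket\downarrow$ the mixture rule of Ref.~\cite{source} gives the polarization $1/3$. A suitable network comes arbitrarily close to any value in $[-1,1]$.

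Necessity is immediate. Conjugation by $\bigotimes_j\sigma_j^x$ preserves every $T_{jk}$ and turns $\cD^u$ into $\cD^{-u}$, so the response is odd. If all $x_i=t$, the product state $\bigotimes_j(1+t\sigma_j^z)/2$ commutes with $H$ and is fixed by every contact, so the response is $t$. This second condition is the zeroth law of thermodynamics. Sufficiency is proved in Sects.~\ref{sec:stable}--\ref{sec:amp}.

\subsection{Stable output states}\label{sec:stable}

\begin{lemma}\label{lem:reg}
A Lindblad generator is regular if it contains, for every qubit $j$, a term $\gamma_j\cD_j^{u_j}$ with $\gamma_j>0$ and $|u_j|\le1$. The star of Ref.~\cite{source}, in which the output is undamped, is also regular, for any $N$ and any nonzero couplings and rates.
\end{lemma}

\begin{proof}
We use two standard facts~\cite{baumgartner}. If the stationary state is not unique, there are two stationary states with orthogonal supports. The support of a stationary state is invariant under the jump operators $L$ and under $G=-iH-\frac12\sum L^\dagger L$.

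For each damped qubit choose $s_j\in\{\sigma_j^+,\sigma_j^-\}$ among the jump operators. The $s_j$ commute and are nilpotent, so every support contains a common null vector of them. If all qubits are damped, this vector $v$ is unique up to a factor, and two supports cannot be orthogonal.

In the star, every support contains some $v\otimes\phi$, with $\phi$ a state of the output. It then contains $s_1G(v\otimes\phi)=-iJ_1\,v\otimes s_{\rm out}\phi$, where $s_{\rm out}$ is of the same type as $s_1$. So it contains the product of $v$ with the null vector of $s_{\rm out}$, and the same conclusion follows.\qed
\end{proof}

\subsection{Reduced dynamics}\label{sec:reduced}

We build networks by replacing effective terms with physical ones. A \emph{block} consists of new qubits, constant flip-flop couplings among new and old qubits, and contacts on new qubits only.

A generator $\cG$ is \emph{emulable} if the following holds for every $\epsilon>0$ and every generator $\cK$, possibly acting on further qubits, such that $\cK+\cG$ is regular. There is a block $\mathcal B$ for which $\cK+\mathcal B$ is regular and has a steady state whose reduction to the old qubits is within $\epsilon$ of the steady state of $\cK+\cG$, for all data. A Hamiltonian is emulable if its commutator is.

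Constant flip-flop couplings are emulable. Sums of emulable generators are emulable, since the terms can be replaced one at a time. So are positive multiples, by rescaling time, and uniform limits, by continuity.

\begin{lemma}\label{lem:elim}
Let $\cM$ be a regular generator on ancilla qubits, with steady state $\beta$. Let $\cV=-i[V,\cdot\,]$ and $\cV'=-i[V',\cdot\,]$ be emulable couplings of a system to the ancillas, with $\Tr_\anc V\beta=0$. If $\cM$ is a sum of emulable terms and contacts, then
\begin{equation}\label{eq:G}
\cG\rho=\Tr_\anc\big[(\cV'-\cV\cM^{-1}\cV)(\rho\otimes\beta)\big]
\end{equation}
is emulable.
\end{lemma}

\begin{proof}
Let $\cK+\cG$ be regular and put $\cL_\lambda=\cK+\cV'+\lambda\cV+\lambda^2\cM$. Write an element of its kernel as $\rho\otimes\beta+Y$ with $\Tr_\anc Y=0$, and let $\mathcal QX=X-(\Tr_\anc X)\otimes\beta$. Applying $\mathcal Q$ and $\Tr_\anc$ to the kernel equation gives
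\begin{align}
&\big[\lambda^2\cM+\mathcal Q(\lambda\cV+\cV'+\cK)\big]Y=-(\lambda\cV+\mathcal Q\cV')(\rho\otimes\beta),\nonumber\\
&\cK\rho+\Tr_\anc\big[\cV'(\rho\otimes\beta)+(\lambda\cV+\cV')Y\big]=0 .
\end{align}
For large $\lambda$ the first equation determines $Y$ linearly from $\rho$, and
\[
Y=-\lambda^{-1}\cM^{-1}\cV(\rho\otimes\beta)+O(\lambda^{-2})\rho
\]
uniformly in the data. The second equation becomes $[\cK+\cG+O(\lambda^{-1})]\rho=0$. By continuity, $\cL_\lambda$ is regular for large $\lambda$, and its reduced steady state tends uniformly to that of $\cK+\cG$. Fix such a $\lambda$ and replace the emulable terms by blocks. Together with the ancillas and their contacts, these form the required block.\qed
\end{proof}

We take $V'=0$ until Sect.~\ref{sec:coherent}. The simplest ancilla is one qubit $a$ with $\cM=\Gamma\cD_a^u$, where $\Gamma>0$. Take $V=\frac12(A^\dagger\sigma_a^-+A\sigma_a^+)$, with $A$ a real linear combination of system lowering operators. Since $\cM\sigma_a^\pm=-\frac12\Gamma\sigma_a^\pm$, Eq.~(\ref{eq:G}) gives
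\begin{equation}\label{eq:node}
\cG\rho=\frac{4}{\Gamma}\Tr_\anc\cD[V](\rho\otimes\beta)=\Gamma^{-1}\cD^u[A]\rho .
\end{equation}
Applied to the star with $J_i\ll\gamma_i$, this gives the mean of the $x_i$ with weights $J_i^2/\gamma_i$. The mixture rule is thus recovered as a weak-coupling limit.

Let $\cU$ be the set of continuous real functions $u$ of the data for which $\cD^u$ is emulable. Taking $\cK=0$ shows that \emph{every $u\in\cU$ is attainable}. In particular $u$ is odd and $|u|\le1$. The set $\cU$ is closed and convex, and Eq.~(\ref{eq:node}) with a contact shows that $x_i\in\cU$.

\begin{lemma}\label{lem:norm}
If $\Gamma\cD^u$ is emulable for some continuous $\Gamma>0$, then $u\in\cU$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:node}), $\Gamma^{-1}\cD^u$ is emulable. Hence so is $(\Gamma+t^2/\Gamma)\cD^u$ for every real $t$, and so is $(\Gamma+t^2/\Gamma)^{-1}\cD^u$. Now $\int_0^\infty(\Gamma+t^2/\Gamma)^{-1}dt=\pi/2$, and the integral is a uniform limit of Riemann sums.\qed
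\end{proof}

\subsection{Input-dependent weights}\label{sec:weights}

Nonlinearity appears with two coupled ancillas. Call a continuous real function $P$ of the data a \emph{weight} if all real multiples of $PT_{jk}$ are emulable, and a \emph{field} if all real multiples of $P\sigma_j^z$ are. Weights and fields form closed vector spaces, and constants are weights.

\begin{lemma}\label{lem:dimer}
If $P,Q$ are weights and $u\in\cU$, then $u^2PQ$ is a weight and $uPQ$ is a field. Consequently every even continuous function of $x$ is a weight, and every odd one is a field.
\end{lemma}

\begin{proof}
Take ancillas $a,b$, put $T=T_{ab}$, and let
\begin{align}
\cM&=-i[T,\cdot\,]+\gamma(\cD_a^u+\cD_b^u),\nonumber\\
V&=A^\dagger\sigma_a^-+C^\dagger\sigma_b^-+\text{H.c.},
\end{align}
with $A=P\sigma_j^-$ and $C=Q\sigma_k^-$. By Lemma~\ref{lem:reg}, $\cM$ is regular. Its steady state $\beta$ is the product of two states of polarization $u$, and it commutes with $T$.

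Equation~(\ref{eq:G}) involves $\cM^{-1}$ only on operators that change the number of ancilla excitations by one. On these $[T,\cdot\,]$ has eigenvalues $\pm1$, so $\cM^{-1}\to i[T,\cdot\,]$ uniformly as $\gamma\to0$. The limit of $\cG\rho$ is $i\Tr_\anc[V,[W,X]]$, where $X=\rho\otimes\beta$ and
\begin{equation}
W=[T,V]=A^\dagger\sigma_a^z\sigma_b^-+C^\dagger\sigma_b^z\sigma_a^--\text{H.c.}
\end{equation}
Because $[T,X]=0$,
\begin{equation}
2[V,[W,X]]=[[V,W],X]+[T,[V,[V,X]]],
\end{equation}
and the last term has zero partial trace. The limit is therefore $-i[H_{\rm eff},\rho]$, with
\begin{align}
H_{\rm eff}&=\tfrac12\Tr_\anc\big([W,V]\beta\big)\nonumber\\
&=u\big[q(A^\dagger C+C^\dagger A)-p(AC^\dagger+CA^\dagger)\big],
\end{align}
where $p=(1+u)/2$ and $q=1-p$. For $j\ne k$ this equals $-u^2PQ\,T_{jk}$. For $j=k$ it equals $uPQ\,\sigma_j^z$ plus a multiple of the identity. Rescaling $P$ gives all real multiples.

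Now $(x_i+x_k)/2\in\cU$, and
\[
x_ix_k=2\Big(\frac{x_i+x_k}{2}\Big)^2-\frac{x_i^2+x_k^2}{2}.
\]
So the product of a weight with $x_ix_k$ is a weight. All even polynomials are therefore weights and, taking $u=x_i$, all odd polynomials are fields. The Weierstrass theorem completes the proof.\qed
\end{proof}

By Eq.~(\ref{eq:node}), $\cD^u[A]$ is now emulable whenever $u\in\cU$ and the coefficients of $A$ are even and continuous. In particular $w\cD^u$ is emulable for every even continuous $w\ge0$. It follows that
\begin{equation}\label{eq:mix}
\sum_lw_lu_l\in\cU
\end{equation}
whenever $u_l\in\cU$ and the $w_l\ge0$ are even, continuous and sum to one. The weights of the mixture rule have become programmable functions of the inputs.

\subsection{Amplification}\label{sec:amp}

Mixtures of the $x_i$ stay between the smallest and the largest input. To leave this range we use two ancillas as a pump. We call $\{(t,\dots,t)\}$ the diagonal.

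\begin{lemma}\label{lem:amp}
If $x^*$ is not on the diagonal, the set $I=\{u(x^*):u\in\cU\}$ is dense in $[-1,1]$.
\end{lemma}

\begin{proof}
\emph{The ancillas.} Put $c=\cos\frac\pi8$ and $s=\sin\frac\pi8$. For two ancillas use the basis
\begin{align}
\ket0&=\ket{\downarrow\downarrow},&\ket1&=c\ket{\uparrow\downarrow}+s\ket{\downarrow\uparrow},\nonumber\\
\ket3&=\ket{\uparrow\uparrow},&\ket2&=c\ket{\downarrow\uparrow}-s\ket{\uparrow\downarrow},
\end{align}
and define
\begin{align}
A_1&=c\sigma_a^-+s\sigma_b^-=\ket0\!\bra1+\tfrac1{\sqrt2}(\ket1+\ket2)\bra3,\nonumber\\
A_2&=s\sigma_a^-+c\sigma_b^-=\tfrac1{\sqrt2}\ket0(\bra1+\bra2)+\ket1\!\bra3,\nonumber\\
B&=c\sigma_b^--s\sigma_a^-=\ket0\!\bra2+\tfrac1{\sqrt2}(\ket1-\ket2)\bra3 .
\end{align}
The Hamiltonian
\begin{equation}
H_0=\frac{x\cdot x^*}{2|x^*|^2}\,(s^2\sigma_a^z+c^2\sigma_b^z)-sc\,T_{ab}
\end{equation}
is emulable by Lemma~\ref{lem:dimer}. At $x^*$ it equals $B^\dagger B=\ket2\!\bra2+\ket3\!\bra3$ up to a constant. For $u,v\in\cU$, $0<\kappa<1$ and $\Delta>0$, let
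\begin{align}
\cM_0&=\cD^u[A_1]+\kappa\cD^v[A_2],\nonumber\\
\cM&=-i\Delta[H_0,\cdot\,]+\cM_0+\Delta^{-1}(\cD_a^u+\cD_b^u).
\end{align}
Then $\cM$ is emulable, and it is regular by Lemma~\ref{lem:reg}. It commutes with rotations about $z$, so $\beta$ commutes with the number of excitations.

\emph{The effective reservoir.} Couple one system qubit through $V=\sigma^+B+\sigma^-B^\dagger$. Expanding the two commutators in Eq.~(\ref{eq:G}) gives
\begin{align}
\cG&=g_+\cD[\sigma^+]+g_-\cD[\sigma^-]-i[h\sigma^z,\cdot\,],\label{eq:rates}\\
g_\pm&=2\operatorname{Re}\alpha_\pm,\qquad h=-\tfrac12\operatorname{Im}(\alpha_++\alpha_-),\nonumber\\
\alpha_+&=-\Tr B^\dagger\cM^{-1}(B\beta),\quad
\alpha_-=-\Tr B^\dagger\cM^{-1}(\beta B).\nonumber
\end{align}
Flipping all spins preserves $V$ and maps $\cM(x)$ to $\cM(-x)$. Hence $\Gamma=g_++g_-$ is even and $h$ is odd, and $h$ can be cancelled by a field.

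Suppose that $\Gamma(x^*)>0$. Adding $|\Gamma-\Gamma(x^*)|\,\cD^{x_1}$ makes the total rate positive for all $x$ and changes nothing at $x^*$. Lemma~\ref{lem:norm} then gives $u'\in\cU$ with
\begin{equation}\label{eq:uprime}
u'(x^*)=\frac{g_+-g_-}{g_++g_-}\bigg|_{x^*}.
\end{equation}

\emph{The limit $\Delta\to\infty$.} We now evaluate everything at $x^*$ and assume $|u|<1$ there. Put $p=1-q=(1+u)/2$ and $p'=1-q'=(1+v)/2$. Any limit point of $\beta$ commutes with $H_0$ and with the number of excitations, so it is diagonal in the basis above. The diagonal of the equation $\cM\beta=0$ shows that its entries $\pi_0,\dots,\pi_3$ are stationary for the following Markov chain on a ring:
\begin{equation}\label{eq:chain}
\begin{array}{c|cc}
\text{edge}&\text{upward rate}&\text{downward rate}\\ \hline
0\leftrightarrow1&p+\kappa p'/2&q+\kappa q'/2\\
1\leftrightarrow3&p/2+\kappa p'&q/2+\kappa q'\\
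2\leftrightarrow3&p/2&q/2\\
0\leftrightarrow2&\kappa p'/2&\kappa q'/2
\end{array}
\end{equation}
The chain is irreducible. Thus $\pi$ is unique, positive and continuous in $u$, and $\beta\to\operatorname{diag}\pi$.

The operators $B\beta$ and $\beta B$ lie in the $\cM$-invariant span of $\ket0\!\bra2$, $\ket1\!\bra3$, $E_1=\ket0\!\bra1$ and $E_2=\ket2\!\bra3$. The map $-i\Delta[H_0,\cdot\,]$ multiplies the first two by $i\Delta$ and annihilates the last two. By block inversion, $-\cM^{-1}$ on this span tends to $m^{-1}$ padded with zeros, where $m$ is the compression of $-\cM_0$ to $E_1,E_2$.

Each diagonal entry of $m$ is half the sum of the escape rates of the two levels involved, so $m_{11}\ge\frac12$ and $m_{22}\ge\frac14$. The off-diagonal entries are $-\kappa q'/\sqrt2$ and $-\kappa p'/\sqrt2$. Hence $\det m\ge(1-\kappa^2)/8>0$ and $R=(m^{-1})_{22}>0$. The operator $B$ has no $E_1$ component, and its $E_2$ component is $-1/\sqrt2$. Therefore $g_+\to R\pi_3$ and $g_-\to R\pi_2$. So $\Gamma(x^*)>0$ for large $\Delta$, and by Eq.~(\ref{eq:uprime}) the closure of $I$ contains
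\begin{equation}
F(u,v,\kappa)=\frac{\pi_3-\pi_2}{\pi_3+\pi_2}.
\end{equation}

\emph{The gain.} The difference $F-u$ has the sign of $q\pi_3-p\pi_2$, which is the sign of the stationary current along $0\to1\to3\to2\to0$. This current is the same on all four edges. Multiplying the four inequalities between forward and backward fluxes shows that it has the sign of the product of the forward rates minus the product of the backward rates. By Eq.~(\ref{eq:chain}) that difference is
\begin{equation}
\frac{\kappa\,pq\,(u-v)}{16}+O(\kappa^2).
\end{equation}
For small $\kappa$ and $u\ne v$, therefore, $F-u$ has the sign of $u-v$.

The set $I$ is an interval containing the $x_i^*$, so it has positive length. Suppose that $S=\sup I<1$. Choose $v\in I$ below $S$, and $\kappa$ with $F(S,v,\kappa)>S$. For $u\in I$ close to $S$ we still have $F(u,v,\kappa)>S$. This is impossible, since $F(u,v,\kappa)$ lies in the closure of $I$. The same argument gives $\inf I=-1$.\qed
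\end{proof}

\noindent\emph{Proof of sufficiency in Theorem~\ref{th:main}.}
Let $f$ satisfy Eq.~(\ref{eq:cond}) and let $\epsilon>0$. At each point some $u\in\cU$ is within $\epsilon$ of $f$. Off the diagonal this is Lemma~\ref{lem:amp}, and on the diagonal $u=x_1$ will do. By compactness there are finitely many $u_l\in\cU$ such that the functions
\[
\tilde w_l=\max(0,\epsilon-|u_l-f|)
\]
have a positive sum everywhere. They are even, because $u_l$ and $f$ are odd. Normalize them to sum to one. Then Eq.~(\ref{eq:mix}) gives an element of $\cU$ within $\epsilon$ of $f$ everywhere. Since $\cU$ is closed, $f\in\cU$, and $f$ is attainable.\qed

\subsection{Coherent reservoirs}\label{sec:coherent}

We now let the data be arbitrary qubit states $\xi=(\xi_1,\dots,\xi_N)$, specified in the rotating frame. In this subsection collisions occur at random times. A contact is then $r(\Phi_{\theta,\xi_i}-1)$, where $r>0$ is the collision rate and $\Phi_{\theta,\xi_i}$ is the channel of one collision. An input node may have several contacts.

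\begin{theorem}\label{th:coherent}
A continuous function $f(\xi)$ with values in $[-1,1]$ is attainable if and only if
\begin{enumerate}
\item[(a)] $f$ is invariant under a common rotation of the $\xi_i$ about $z$, and changes sign when all $\xi_i$ are conjugated by $\sigma^x$;
\item[(b)] $f=t$ when every $\xi_i$ equals $(1+t\sigma^z)/2$;
\item[(c)] $f=0$ when $x_1=\dots=x_N=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are necessary for the same reasons as before. A collision maps the maximally mixed state to $(1+x_i\sin^2\!\theta\,\sigma^z)/2$, whatever $\mu_i$ is. If all $x_i$ vanish, the maximally mixed state of the network is thus stationary, which gives (c).

For sufficiency we construct elements of $\cU$ that encode the coherences, and then apply Theorem~\ref{th:main} to them.

\emph{Drives.} Write $\mathcal H_\Omega=-i[\Omega\sigma^++\bar\Omega\sigma^-,\cdot\,]$. Expanding in the collision angle gives
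\begin{equation}
\Phi_{\theta,\xi_i}=1+\theta\mathcal H_{\mu_i}+\theta^2\cD^{x_i}+O(\theta^3).
\end{equation}
Two contacts with angles $\pm\theta$ and rates $\gamma/2\theta^2\pm g/2\theta$ therefore tend to $\gamma\cD^{x_i}+g\mathcal H_{\mu_i}$ as $\theta\to0$, for any $\gamma>0$ and real $g$. By continuity we may treat $\gamma\cD^{x_i}$ and $g\mathcal H_{\mu_i}$ as contacts. Lemmas~\ref{lem:elim}--\ref{lem:dimer} then apply unchanged. In particular $x_i\in\cU$, and even continuous functions of $x$ are weights.

An ancilla with $\cM=\cD^{x_k}+\mathcal H_\Omega$ has the steady values
\begin{equation}\label{eq:bloch}
\langle\sigma^z\rangle=w=\frac{x_k}{1+8|\Omega|^2},\qquad\langle\sigma^-\rangle=2i\Omega w .
\end{equation}
Replace $\Omega$ by $\eta\Omega$, apply Lemma~\ref{lem:elim} with $V=0$ and $V'=PT/2\eta$ for a weight $P$, and let $\eta\to0$. This shows that $\mathcal H_{iPx_k\Omega}$ is emulable whenever $\mathcal H_\Omega$ is emulable or is a contact.

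Use this once with $P=\pm|x_k|$, and twice with constant $P$. With $\varsigma=\operatorname{sgn}x_k$, we find that $\mathcal H_\Omega$ is emulable for every $\Omega$ in the real span of the functions $x_k^2\mu_j$ and $i\varsigma x_k^2\mu_j$, $1\le j\le N$. This span is closed under multiplication by $i\varsigma$.

\emph{Reading the coherence.} For $\Omega$ in this span take four ancillas with generators $\cD^{x_k}+\mathcal H_{\Omega_n}$, where $\Omega_n=(i\varsigma)^n\Omega$ and $n=0,\dots,3$. Couple a system qubit equally to all four. Since $\sum_n\Omega_n=0$, we have $\Tr_\anc V\beta=0$, and each $\sigma_n^-$ in $V$ may be replaced by $b_n=\sigma_n^--\langle\sigma_n^-\rangle$.

The ancillas are independent, so their contributions to Eq.~(\ref{eq:G}) add. By rotational covariance, a term containing the system operator $\sigma^+$ twice has a coefficient $\Omega_n^2$ times a function of $|\Omega|$ and $x_k$. These terms and their adjoints cancel, because $\sum_n\Omega_n^2=0$. What remains is four times Eq.~(\ref{eq:rates}), evaluated for a single ancilla with $B=b$ and the real drive $\nu/2$, where $\nu=2|\Omega|$.

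This is a resonance fluorescence calculation~\cite{mollow}. Put $d=1+2\nu^2$, so that the Bloch vector of $\beta$ is $(0,-2\nu w,w)$ with $w=x_k/d$. On the components $Y_a=\Tr\sigma^aY$ of a traceless operator, $-\cM$ acts as
\[
(Y_x,Y_y,Y_z)\mapsto(\tfrac12Y_x,\ \tfrac12Y_y+\nu Y_z,\ Y_z-\nu Y_y).
\]
Inverting this map gives
\begin{equation}
-\Tr b^\dagger\cM^{-1}Y=Y_x+\frac{i}{d}(Y_y-\nu Y_z).
\end{equation}
The components of $b\beta+\beta b$ are $(1,\,-i(1-4\nu^2w^2),\,-2i\nu w^2)$. Those of $b\beta-\beta b$ are $(w,\,-iw,\,-2i\nu w)$. Hence
\begin{align}
&\alpha_++\alpha_-=2Z/d^2,\qquad\alpha_+-\alpha_-=2x_k/d^2,\nonumber\\
&Z=(1+\nu^2)(1+2\nu^2)-\frac{3\nu^2x_k^2}{1+2\nu^2}.
\end{align}
The function $Z$ equals $1$ at $\nu=0$. It increases strictly with $\nu^2$, since its derivative is $3+4\nu^2-3x_k^2/d^2$. The $\alpha_\pm$ are real, so there is no field, and Lemma~\ref{lem:norm} gives $x_k/Z\in\cU$. If $x_k\neq0$, the values of $x_k$ and $x_k/Z$ determine $|\Omega|$.

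\emph{Reduction to Theorem~\ref{th:main}.} Let $y(\xi)\in[-1,1]^M$ list the $x_k$, together with the functions $x_k/Z$ for
\begin{equation}
\Omega=x_k^2(\mu_i+\mu_j),\qquad\Omega=x_k^2(\mu_i+i\varsigma\mu_j)
\end{equation}
and all $i,j,k$. If some $x_k\ne0$, then $y$ determines every product $\mu_i\bar\mu_j$, and so determines $\xi$ up to a common rotation about $z$. If all $x_k=0$, then $f=0$ by (c). Thus $f=g\circ y$ for a function $g$ on the image of $y$, and $g$ is continuous by compactness.

Conjugation by $\sigma^x$ sends $x_k$ to $-x_k$ and $\Omega$ to $\bar\Omega$. It therefore sends $y$ to $-y$, and $g$ is odd by (a). The equal incoherent inputs are mapped onto the diagonal of $[-1,1]^M$, where $g(t,\dots,t)=t$ by (b). Extend $g$ to the cube by the Tietze theorem, with values in $[-1,1]$, and take its odd part. The result satisfies Eq.~(\ref{eq:cond}) and agrees with $g$ on the image of $y$.

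Theorem~\ref{th:main} gives a regular network with $M$ incoherent reservoirs that approximates $g$. Substitute $y(\xi)$ for its data. Each contact becomes a term $\gamma\cD^{y_l(\xi)}$, which is emulable. Replacing these terms by blocks gives a regular network that approximates $f$.\qed
\end{proof}

\subsection{Reference reservoirs and network size}

Reservoirs held in fixed states play the role of the biases of a classical network.

\begin{corollary}\label{cor:ref}
With two additional reservoirs fixed at $\ket\uparrow$ and $\ket\downarrow$, every continuous $f:[-1,1]^N\to[-1,1]$ is attainable. In the model of Sect.~\ref{sec:coherent}, with one additional reservoir fixed in a state with nonzero polarization and nonzero coherence, every continuous function from $N$ qubit states to $[-1,1]$ is attainable.
\end{corollary}

\begin{proof}
In the first case let $C$ be the set of points $(x,1,-1)$. In the second let $C$ be the image under $y$ of the data with the reference fixed. There $y$ is injective, because the coherence of the reference fixes the common phase. In both cases $C$, $-C$ and the diagonal are disjoint compact sets. Prescribe $f$ on $C$, its odd reflection on $-C$, and the value $t$ at $(t,\dots,t)$. Extend continuously and take the odd part. Then apply Theorem~\ref{th:main}, followed in the second case by the substitution of $y(\xi)$ as above.\qed
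\end{proof}

With the references $\ket\uparrow$ and $\ket\downarrow$ no amplification is needed, and the qubits can be counted. A \emph{formula} is a binary tree of sums and products whose leaves are real constants or variables $x_i$.

\begin{theorem}\label{th:size}
Let the polynomial $P(x)$ have a formula with $\ell$ leaves. With the references $\ket\uparrow$ and $\ket\downarrow$, the function $2P/(1+P^2)$ is approximated to any accuracy by networks of at most $28\ell$ qubits.
\end{theorem}

\begin{proof}
The limits taken in Lemmas~\ref{lem:elim} and~\ref{lem:dimer} change couplings and rates but add no qubits, so we only count ancillas. Constants and sums of weights need none. A product of two weights needs the two ancillas of Lemma~\ref{lem:dimer}, in direct contact with the reference $u=1$, and uses each factor once.

A variable is $x_i=u_+^2-u_-^2$ with $u_\pm=(x_i\pm1)/2$. Each square needs two ancillas, each fed by two input nodes through Eq.~(\ref{eq:node}). A variable thus costs $12$ qubits, and the weight $P$ costs at most $12\ell+2(\ell-1)$.

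Couple the output, with weights $(1\pm P)/2$, to two input nodes in contact with $\ket\uparrow$ and $\ket\downarrow$. By Eq.~(\ref{eq:node}) this emulates
\begin{equation}
(1+P)^2\,\cD[\sigma^+]+(1-P)^2\,\cD[\sigma^-],
\end{equation}
which is regular and has polarization $2P/(1+P^2)$. The total number of qubits is at most $3+2(14\ell-2)<28\ell$.\qed
\end{proof}

The choice $P=x_1\cdots x_N$ computes the parity of $N$ inputs $\ket\uparrow$ or $\ket\downarrow$ with at most $28N$ qubits. For $N\ge2$ this function is not linearly separable.

Theorem~\ref{th:size} also gives a rate for smooth targets. Let $f$ be $k$ times continuously differentiable on the cube, with $k\ge1$ and $|f|<1$. Then $\varphi=f/(1+\sqrt{1-f^2})$ is equally smooth, and $f=2\varphi/(1+\varphi^2)$. By Jackson's theorem~\cite{lorentz}, a polynomial of degree $D$ in each variable approximates $\varphi$ with error $O(D^{-k})$. Horner's scheme writes it with $O(D^N)$ leaves. The map $P\mapsto2P/(1+P^2)$ is Lipschitz, so $O(\epsilon^{-N/k})$ qubits suffice for error $\epsilon$.

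\section{Conclusion}

We have characterized the continuous functions that flip-flop networks driven by information reservoirs can approximate in their steady state. For incoherent reservoirs the only restrictions are spin-flip symmetry and the zeroth law. For coherent reservoirs one must add rotational symmetry and the null response to unpolarized inputs. Fixed reference reservoirs lift all of these restrictions.

The mixture rule of Ref.~\cite{source} is the weak-coupling response of the simplest such network. The missing activation function requires no new ingredient: a weakly damped pair of nodes multiplies a coupling by the square of its polarization. Such a pair acts on its neighbours as an environment with a long memory. Memory of this kind is therefore useful and compatible with a stable output, in contrast to the memory caused by inter-unit collisions in the simulations of Ref.~\cite{source}.

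These results concern expressive power. The constructions use widely separated couplings and rates, and we have bounded neither their ratios nor the relaxation time. The bound on the number of qubits is proved for incoherent data with two references. Efficient training, and the characterization of the full output state beyond its polarization, remain open.

\end{document}
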